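\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\Step}[1]{\par\smallskip\noindent\underline{\bf Step #1.}\ }

\title[Blow-up near constant steady states]{Blow-up near the critical and supercritical constant steady states of a Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
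For the parabolic--elliptic Keller--Segel system with chemical decay in $\R^N$ $(N\ge2)$, every constant $A>0$ is a steady state, and $A=1$ is the threshold of linear stability. We prove that it is also the threshold for collapse: there are arbitrarily small, smooth, compactly supported perturbations of $A$ that blow up in finite time if and only if $A\ge1$. This includes the critical state, which for $N\ge3$ is known to be asymptotically stable under perturbations small in $L^{N/2}$. For $N=2$ and $A\ge1$, an open dense set of perturbations blows up. For $N\ge3$, we show that every planar blow-up on a positive background lifts to an axisymmetric one.
\end{abstract}

\maketitle

\section{Introduction}

We study solutions that start near a constant $A>0$ for the Cauchy problem
\begin{equation}\label{KS}\tag{KS}
\left\{
\begin{alignedat}{2}
\partial_tu-\Delta u+\nabla\cdot(u\nabla\psi)&=0&&\quad\text{in}\quad\R^N\times(0,T),\\
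-\Delta\psi+\psi&=u&&\quad\text{in}\quad\R^N\times(0,T),\\
u(\cdot,0)&=u_0&&\quad\text{in}\quad\R^N,
\end{alignedat}
\right.
\end{equation}
where $N\ge2$. The pair $(u,\psi)=(A,A)$ is stationary. The linearized equation damps the frequency $\xi$ at the rate
\[
h_A(\xi)\coloneqq|\xi|^2-\frac{A|\xi|^2}{1+|\xi|^2},
\]
which is nonnegative for all $\xi$ exactly when $A\le1$. At the nonlinear level, the following is known.
\begin{enumerate}
\item Cygan, Karch, Krawczyk, and Wakui \cite{CKKW} proved that $A<1$ is asymptotically stable in $L^p$ for $N/2<p<N$. They also proved that $A>1$ is Lyapunov unstable in $L^p$ for $N/2<p<\infty$ (with $p\ge3/2$ if $N=2$).
\item Miyake, Wakui, and Yamada \cite{MWY} proved that, for $N\ge3$, the critical state $A=1$ is asymptotically stable under perturbations small in $L^{N/2}$.
\end{enumerate}
See Ahn--Kim--Kim \cite{AKK} for the fully parabolic system. Lyapunov instability only says that a small perturbation reaches a fixed size. It does not say whether the solution then settles into a bounded pattern or collapses.

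Blow-up criteria such as \cite{BCKZ} require concentrated data. Results for nearly constant data concern compact domains and the model without chemical decay. Winkler \cite{W19} treated radial solutions in a ball by a comparison principle, which the decay term destroys. Choi and Seo \cite{CS} recently showed that on a disk and on closed surfaces, at suitable masses, generic solutions become unbounded in finite or infinite time.

\subsection{Main result}

Our aim is to show that $A=1$ is the threshold for finite-time blow-up from small perturbations in every dimension $N\ge2$. Let $K=K_N$ be the kernel of $(1-\Delta)^{-1}$, so that $\psi=K*u$.

\begin{Definition}
Let $0\le u_0\in BUC(\R^N)$. A solution to \eqref{KS} on $[0,T)$ is a function $u\in C([0,T);BUC(\R^N))$ satisfying
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}\bigl(u\nabla K*u\bigr)(s)\dd s .
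\end{equation}
We say that $u$ blows up in finite time if its maximal existence time $T$ is finite.
\end{Definition}

The usual contraction argument gives a unique maximal solution, which depends continuously on $u_0$ and inherits its symmetries. It is nonnegative, and smooth for $t>0$. If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\nearrow T$. If $\inf u_0>0$, then $u$ is bounded away from zero on compact time intervals.

\begin{Theorem}\label{thm:main}
Let $N\ge2$ and $A>0$.
\begin{enumerate}
\item Let $A\ge1$. For every $k\in\mathbb Z_+$ and $\varepsilon>0$ there is a nonnegative $v_0\in C_c^\infty(\R^N)$ with $\|v_0\|_{C^k}\le\varepsilon$ such that the solution with $u_0=A+v_0$ blows up in finite time.
\item Let $A<1$. There are $\varepsilon_*,C>0$ such that, if $\|u_0-A\|_\infty\le\varepsilon_*$, then the solution is global and
\[
\|u(t)-A\|_\infty+t^{1/2}\|\nabla u(t)\|_\infty\le C\|u_0-A\|_\infty\quad\text{for}\quad t>0 .
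\]
\end{enumerate}
\end{Theorem}

The blow-up data in (1) are not exceptional. Write $x=(x',x_N)$, and call a function axisymmetric if it depends only on $|x'|$ and $x_N$.

\begin{Theorem}\label{thm:dense}
Let $A\ge1$. Let $\mathcal X$ be the set of $v_0\in C_0(\R^N)$ with $A+v_0>0$, required to be axisymmetric if $N\ge3$, with the supremum norm. The set of $v_0$ for which the solution with $u_0=A+v_0$ blows up in finite time is dense in $\mathcal X$. If $N=2$, it contains an open dense subset of $\mathcal X$.
\end{Theorem}

Dimensions $N\ge3$ are reached through the following result, in which one may take $\bar u\equiv A$.

\begin{Theorem}\label{thm:lift}
Let $N\ge3$ and $A>0$. Let $w\in C_c^\infty(\R^2)$ satisfy $A+w>0$, and assume that the solution in $\R^2$ with datum $A+w$ blows up at a time $T<\infty$. Let $\bar u$ be a global axisymmetric solution in $\R^N$ with $\bar u_0>0$ and $\bar u_0-A\in C_c^\infty(\R^N)$. Then, for all large $R$, the solution with
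\[
u_0(x)=\bar u_0(x)+w(|x'|-R,x_N)
\]
blows up at a finite time $T_R$, and $T_R\to T$ as $R\to\infty$.
\end{Theorem}

\begin{Remark}
(1) By Theorem~\ref{thm:main}, smallness in $L^{N/2}$ in \cite{MWY} cannot be replaced by smallness in the uniformly local space $L^{N/2}_{\ul}$, or in any $C^k$.

(2) We do not control the size of the supports, so our perturbations are not claimed to be small in $L^p$ for $p<\infty$. By \cite{MWY}, this is impossible for $A=1$, $N\ge3$, and $p=N/2$. We do not decide it for $A=1$ and $N/2<p<\infty$, or for $A>1$.

(3) The condition $N\ge2$ is necessary. For $N=1$, Lemma~\ref{lem:L1} below bounds $\nabla\psi$ on finite time intervals, which excludes blow-up.
\end{Remark}

The proof of Theorem~\ref{thm:main}-(1) has three stages. We first produce a periodic planar solution that starts near $A$ and blows up in finite time. The mechanism that makes it unbounded is the one used by Choi and Seo \cite{CS}: instability of all steady states by the conformal method of Hersch and Li--Yau \cite{H,LY}, the \L ojasiewicz--Simon inequality, and backward uniqueness. We adapt it to \eqref{KS} and then exclude blow-up in infinite time.

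The second stage cuts this solution off. It rests on the fact that an atom of mass $8\pi$ on a positive background cannot be continued forward in time, even approximately. We prove this with the local moment of \cite{BCKZ}, centered where it is largest. Symmetrization, $\varepsilon$-regularity, and the quantization of atoms go back to Senba and Suzuki \cite{SS1,SS2,S}.

The third stage bends the planar solution into a ring. Particular ring blow-ups in $\R^3$, without decay or background, were constructed by Hou--Nguyen--Song \cite{HNS} and Buseghin--D\'avila--del Pino--Musso \cite{BDPM}. Those constructions start from a prescribed profile, whereas nothing is known about the profile of our planar solution. Moreover, curvature is not a uniformly small perturbation: a core of radius $\lambda$ drifts with speed of order $R^{-1}\log(1/\lambda)$. We control this drift by showing that the positive background forces a dissipation of order $\log(1/\lambda)$. A superlinear inequality between energy and dissipation, in the spirit of \cite{W13}, then bounds the total dissipation.

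\subsection{Organization}

Section~\ref{sec:pre} collects three basic estimates, and Section~\ref{sec:conc} analyzes concentration in the plane. Periodic solutions are treated in Section~\ref{sec:per}, the case $N=2$ in Section~\ref{sec:plane}, and the case $N\ge3$ in Section~\ref{sec:axi}. Appendix~\ref{sec:app} contains the proof of Theorem~\ref{thm:main}-(2).

\subsection{Notation}

We write $\|\cdot\|_p$ for the $L^p$ norm, $B_r(x)$ for a ball, $B_r=B_r(0)$, and $\|f\|_{\ul}\coloneqq\sup_x\int_{B_1(x)}|f|$. The symbol $\rightharpoonup$ denotes convergence of measures against compactly supported continuous functions. The constants $C,c>0$ may vary from one occurrence to the next.

\section{Preliminary estimates}\label{sec:pre}

In this section we prove a convergence lemma, an $L^1$ estimate, and a lower bound for the density.

\begin{Lemma}\label{lem:limit}
Let $u_{0,j}\ge0$ be bounded in $W^{1,\infty}(\R^N)$, and let $t_0,\Gamma>0$. Assume that, whenever a subsequence of translates $u_{0,j}(x_j+\cdot)$ converges locally uniformly to some $U_0$, the solution $U$ with datum $U_0$ exists on $[0,t_0]$ and satisfies $U\le\Gamma$ there. Then, for large $j$, the solution $u_j$ with datum $u_{0,j}$ exists on $[0,t_0]$. Along every such subsequence, $u_j(x_j+\cdot,\cdot)\to U$ locally uniformly on $\R^N\times[0,t_0]$.
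\end{Lemma}

\begin{proof}
As long as $u_j\le\Gamma+1$, the $u_j$ are equicontinuous by \eqref{mild}. Every limit of their translates is a bounded solution, and so equals the corresponding $U$. Suppose that, for infinitely many $j$, $\|u_j\|_\infty$ reaches $\Gamma+1$ at a first time $s_j\le t_0$. Translating by points with $u_j(x_j,s_j)\ge\Gamma+1/2$ then contradicts $U\le\Gamma$.
\end{proof}

Let $u_0>0$ and $u_0-A\in C_c^\infty(\R^N)$. Then $v\coloneqq u-A$ and its derivatives are bounded and integrable, locally uniformly in time. Set $\mu\coloneqq\log u-\psi$ and
\begin{equation}\label{energy}
\begin{gathered}
H\coloneqq\int\Bigl(u\log\frac uA-v\Bigr)\ge0,\qquad E\coloneqq\int v\,K*v=\|\psi-A\|_{H^1}^2,\\
\F\coloneqq H-\frac E2,\qquad \D\coloneqq\int u|\nabla\mu|^2 .
\end{gathered}
\end{equation}
Since $\partial_tu=\nabla\cdot(u\nabla\mu)$, we have $\F'=-\D$.

\begin{Lemma}\label{lem:L1}
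Let $\theta\ge0$ be smooth and bounded with $|\nabla\theta|+|\Delta\theta|\le\beta$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int\theta|v|\le2A\int\theta|v|+C\beta\bigl(\|v\|_1+\|v\|_1^{1/2}\D^{1/2}\bigr).
\]
In particular, $\|v(t)\|_1\le e^{2At}\|v(0)\|_1$.
\end{Lemma}

\begin{proof}
We have $\partial_tv=\Delta v-\nabla\cdot(v\nabla\psi)+A(v-K*v)$. Kato's inequality gives
\[
\frac{\mathrm d}{\mathrm dt}\int\theta|v|\le\int|v|\bigl(\Delta\theta+A\theta+AK*\theta\bigr)+\int|v|\nabla\psi\cdot\nabla\theta ,
\]
and $K*\theta\le\theta+C\beta$. Since $v_-\le A$, the contribution of $v_-$ to the last integral is at most $A\beta\|\nabla K\|_1\|v\|_1$. Next, $v_+\nabla\psi=\nabla g(u)-v_+\nabla\mu$, where $g(u)=\int_0^u(1-A/s)_+\dd s\le v_+$. Since $v_+\le u$, the contribution of $v_+$ is at most $\beta\|v\|_1+\beta\|v\|_1^{1/2}\D^{1/2}$.
\end{proof}

\begin{Lemma}\label{lem:lower}
Let $u$ be a solution in $\R^2\times[0,T)$ with $\inf u_0>0$. Then $\inf u>0$ in each of the following cases:
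\begin{enumerate}
\item $T<\infty$, and either $u_0$ is doubly periodic or $u_0-A\in C_c^\infty(\R^2)$;
\item $T=\infty$, $u_0$ is doubly periodic, and for some $a>0$ the set $\{u(t)\ge a\}$ has measure at least $a$ in a period cell for all $t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the periodic case we integrate over a period cell. Take $0<a\le\inf u_0$, with $a\le A/2$ in the nonperiodic case, and set $G\coloneqq(\log(a/u))_+$. Then $G(0)=0$. By conservation of mass or Lemma~\ref{lem:L1},
\begin{equation}\label{lowhyp}
\int_{\{G>0\}}(1+\psi)\le C,\qquad\|\psi\|_{L^2(\Omega)}\le C\quad\text{for every unit square $\Omega$ meeting $\{G>0\}$.}
\end{equation}
Where $G>0$, we have
\[
\partial_tG=\Delta G-|\nabla G|^2-\nabla\psi\cdot\nabla G+\psi-u .
\]
Using $\Delta\psi\le\psi$, we obtain, for $q\ge2$ and $z=G^{q/2}$,
\[
\frac{\mathrm d}{\mathrm dt}\int G^q\le-2\int|\nabla z|^2+\int\psi\,(G^q+qG^{q-1})\le-2\int|\nabla z|^2+2q\int\psi z^2+Cq .
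\]
Apply $\|z\|_{L^4(\Omega)}\le C\|z\|_{H^1(\Omega)}^{3/4}\|z\|_{L^1(\Omega)}^{1/4}$ on unit squares and sum. This gives
\begin{equation}\label{alik}
\frac{\mathrm d}{\mathrm dt}\int G^q+\int G^q\le Cq^4\biggl(1+\Bigl(\int G^{q/2}\Bigr)^2\biggr).
\end{equation}
As in \cite{Al}, the numbers $y_k=\max\{1,\sup_t\int G^{2^k}\}$ satisfy $y_k\le C16^ky_{k-1}^2$, so that $\sup G\le Cy_0$. It remains to bound $\int G$.

In case (1), we have $\|G\|_1\le C\|G\|_2$, and \eqref{alik} with $q=2$ is a linear differential inequality. In case (2), the Kato and Poincar\'e inequalities give
\[
\frac{\mathrm d}{\mathrm dt}\int G\le-\int|\nabla G|^2+\int\psi\,(1+G)\le-c\|G\|_2^2+C,
\]
which bounds $\int G$ uniformly in time.
\end{proof}

\section{Concentration of mass in the plane}\label{sec:conc}

Throughout this section $N=2$. We have $\nabla K(z)=-\kappa(|z|)z/(2\pi|z|^2)$, where
\[
0\le1-\kappa(s)\le Cs^{3/2},\qquad|z||\nabla K(z)|+|z|^2|\nabla^2K(z)|\le Ce^{-|z|/2}.
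\]
For $f\ge0$ and compactly supported $\phi\in W^{2,\infty}(\R^2)$, set
\begin{align*}
Q(f;\phi)&\coloneqq\int f\,(\Delta\phi+\nabla\phi\cdot\nabla K*f)\\
&=\int f\Delta\phi-\frac1{4\pi}\iint\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}\kappa(|x-y|)f(x)f(y).
\end{align*}
A solution satisfies $\frac{\mathrm d}{\mathrm dt}\int\phi u=Q(u;\phi)$. If $\phi$ is supported in a ball of radius $2$, then
\begin{equation}\label{Qbound}
|Q(f;\phi)|\le C\bigl(\|f\|_{\ul}+\|f\|_{\ul}^2\bigr)\|\phi\|_{W^{2,\infty}} .
\end{equation}

\begin{Definition}
Let $\mathcal I$ be a compact interval. A sequence of continuous functions $f_j\ge0$ on $\R^2\times\mathcal I$, smooth for interior times, is an \emph{approximate solution} on $\mathcal I$ if $\sup_{j,t}\|f_j(t)\|_{\ul}<\infty$ and there are $\varepsilon_j\to0$ in $L^1(\mathcal I)$ such that
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\int\phi f_j-Q(f_j;\phi)\Bigr|\le\varepsilon_j(t)\|\phi\|_{W^{2,\infty}}\quad\text{for all $\phi$ supported in $B_2$.}
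\]
\end{Definition}

We call a measure $\nu$ \emph{collapsing} if $\nu(\{0\})\ge8\pi$ and $\nu\ge c\dd x$ for some $c>0$. The goal of this section is to prove the next two statements.

\begin{Proposition}\label{prop:atoms}
Let $(f_j)$ be an approximate solution on $\mathcal I$ with $f_j(0)\rightharpoonup\nu$, and let $m_0=\nu(\{0\})$.
\begin{enumerate}
\item If $\mathcal I=[-\tau,0]$, then $m_0=0$ or $m_0\ge8\pi$.
\item If $\mathcal I=[0,\tau]$, then $m_0\le8\pi$, and $\nu$ is not collapsing.
\end{enumerate}
\end{Proposition}

\begin{Corollary}\label{cor:conc}
Let $U$ be a solution on $[0,T)$, $T\le\infty$, with $\sup_t\|U(t)\|_{\ul}<\infty$.
\begin{enumerate}
\item Let $t_j\to T$ and $U(x_j+\cdot,t_j)\rightharpoonup\nu$. Then every atom of $\nu$ has mass at least $8\pi$, and the sequence is uniformly bounded near every point that is not an atom.
\item If $U$ is unbounded and $\inf U>0$, then $x_j$ and $t_j\to T$ can be chosen so that $\nu$ is collapsing.
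\end{enumerate}
\end{Corollary}

\subsection{A local moment}

For $0<r\le1$ and $p\in\R^2$, set $\phi_{r,p}(x)\coloneqq(1-|x-p|^2/r^2)_+^2$ and
\[
m\coloneqq\int_{B_r(p)}f,\qquad I\coloneqq\int_{B_r(p)}\frac{|x-p|^2}{r^2}f,\qquad\omega\coloneqq\int_{|x-p|>r}\frac{r\,e^{-|x-p|/2}}{|x-p|}f .
\]

\begin{Lemma}\label{lem:moment}
Let $f\ge0$ and $\|f\|_{\ul}\le\Lambda$. There is $C=C(\Lambda)$ such that
\begin{equation}\label{Q1}
\Bigl|r^2Q(f;\phi_{r,p})-\frac m\pi(m-8\pi)\Bigr|\le C(I+\omega+r).
\end{equation}
If in addition $\int f\nabla\phi_{r,p}=0$, then
\begin{equation}\label{Q2}
r^2Q(f;\phi_{r,p})\ge\frac1\pi(m-8\pi)(m-2I)-CI(I+\omega)-Cr^{3/2}I^{3/4}.
\end{equation}
\end{Lemma}

\begin{proof}
Map $B_r(p)$ onto $B_1$ by a mass-preserving dilation. Put $g(x)=x(1-|x|^2)_+$ and $\Theta(z)=\kappa(r|z|)z/|z|^2$. Then
\begin{align*}
r^2Q={}&-8m+16I+\frac1\pi\iint_{B_1\times B_1}\Xi(x,y)\kappa(r|x-y|)f(x)f(y)\\
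&+\frac2\pi\iint_{B_1\times B_1^c}g(x)\cdot\Theta(x-y)f(x)f(y),
\end{align*}
where
\[
\Xi(x,y)=\frac{(g(x)-g(y))\cdot(x-y)}{|x-y|^2}=1-\frac{|x|^2+|y|^2}2-\frac{(|x|^2-|y|^2)^2}{2|x-y|^2}.
\]
Thus $1-|x|^2-|y|^2-x\cdot y\le\Xi\le1$. With $b=\int_{B_1}xf$, we get
\[
m^2-2mI-|b|^2\le\iint_{B_1\times B_1}\Xi\,f(x)f(y)\le m^2,\qquad|b|^2\le mI .
\]
By H\"older's inequality, replacing $\kappa$ by $1$ in this integral costs at most $Cr^{3/2}I^{3/4}$. For $|x|<1<|y|$, we have $|g(x)|\le2(1-|x|)\le2|x-y|$, and hence
\[
|g(x)||\Theta(x-y)|\le C|y|^{-1}e^{-r|y|/2}.
\]
This proves \eqref{Q1}.

Now assume that $\int gf=0$. Then $b=\int_{B_1}x|x|^2f$, so $|b|\le I$. Also, $\Theta(x-y)$ may be replaced by $\Theta(x-y)-\Theta(-y)$ in the integral over $B_1\times B_1^c$. We have
\[
|g(x)||\Theta(x-y)-\Theta(-y)|\le C|x|^2|y|^{-1}e^{-r|y|/2},
\]
by the mean value theorem if $|x|\le1/2$ and by the preceding bound otherwise. That integral is therefore at most $CI\omega$ in absolute value, and \eqref{Q2} follows.
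\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:atoms}]
Let $m_0>0$, and let $\eta>0$ be small in terms of $m_0$ and $\sup\|f_j\|_{\ul}$. Choose $r_1\le1/2$ with $\nu(\overline{B_{2r_1}})<m_0+\eta/2$. By \eqref{Qbound}, there is $\tau_1>0$ such that, for large $j$ and $t\in\mathcal I$ with $|t|\le\tau_1$,
\begin{equation}\label{trap}
\int_{B_{r_1/8}}f_j\ge m_0-\eta,\qquad\int_{B_{r_1}}f_j\le m_0+\eta .
\end{equation}
Let $r$ be small and $|p|\le r_1/4$, and set $W_p(t)\coloneqq\int\phi_{r,p}f_j(t)\le m_0+\eta$. Note that $1-\phi_{r,p}\ge\min\{|x-p|^2/r^2,1\}$. Hence $m\ge W_p+I$, and \eqref{trap} shows that
\begin{equation}\label{small}
W_p\ge m_0-\eta\quad\Longrightarrow\quad|m-m_0|\le\eta,\quad I\le2\eta,\quad\omega\le3\eta,\quad|p|<r_1/4 .
\end{equation}
The last inequality holds because $B_r(p)$ must meet $B_{r_1/8}$. Below we fix $r$ and then let $j\to\infty$.

(1) Suppose that $m_0<8\pi$. By \eqref{Q1} and \eqref{small},
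\[
r^2W_0'\le-\gamma+C\varepsilon_j\quad\text{whenever}\quad W_0\ge m_0-\eta,\qquad\text{where}\quad\gamma=\frac{m_0(8\pi-m_0)}{2\pi}.
\]
Since $W_0(0)\ge m_0-o(1)$, this condition persists backward in time, and $W_0(-\tau_1)\ge m_0+\gamma\tau_1r^{-2}-o(1)$. For small $r$, this contradicts $W_0\le m_0+\eta$.

(2) Suppose that $m_0>8\pi$ or that $\nu$ is collapsing. In both cases, for small $r$,
\[
y_0\coloneqq\int\phi_{r,0}\dd\nu-8\pi\ge\max\{m_0-8\pi,\,cr^2\}.
\]
Set $W\coloneqq\max_{|p|\le r_1/4}W_p$ and $Y\coloneqq W-8\pi$, so that $Y(0)\ge y_0-o(1)$. For almost every $t$, we have $W'=W_p'$ at any maximizer $p$. As long as $W\ge m_0-\eta$ and $Y\ge y_0/2$, the maximizer is interior by \eqref{small}, so \eqref{Q2} applies. Since $m-8\pi\ge Y+I$ and $m-2I\ge7\pi$, it gives
\begin{align*}
r^2Y'&\ge7(Y+I)-C\eta I-Cr^{3/2}I^{3/4}-C\varepsilon_j\\
&\ge7Y-Cr^6-C\varepsilon_j\ge5Y-C\varepsilon_j .
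\end{align*}
For large $j$, both conditions therefore persist up to time $\tau_1$, and $Y(\tau_1)\ge\frac12cr^2e^{5\tau_1/r^2}$. For small $r$, this contradicts $W\le m_0+\eta$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:conc}}

We state the $\varepsilon$-regularity lemma in a form that also covers axisymmetric solutions.

\begin{Lemma}\label{lem:eps}
For every $\Lambda$ there is $\varepsilon_0>0$ with the following property. Let $r\le1$, $f\ge0$, and $\|f(t)\|_{\ul}\le\Lambda$. Assume that, in $\overline{B_r(x_0)}\times[t_0-r^2,t_0]$, $f$ is a smooth solution of $\partial_tf=\Delta f-\nabla\cdot(fb)$ with
\[
|b(x,t)|\le\Lambda+\Lambda\int\frac{e^{-|x-y|/2}}{|x-y|}f(y,t)\dd y,\qquad\int_{B_r(x_0)}f(t)\le\varepsilon_0 .
\]
Then $f(x_0,t_0)\le4r^{-2}$.
\end{Lemma}

\begin{proof}
Let $d=\min\{r-|x-x_0|,(t-t_0+r^2)^{1/2}\}$. Let $(x,t)$ maximize $d^2f$, and set $\lambda=f(x,t)^{-1/2}$. Suppose that $d(x,t)>2\lambda$. Then $f\le4\lambda^{-2}$ on $B_\lambda(x)\times[t-\lambda^2,t]$, and so $|b|\le C/\lambda$ on $B_{\lambda/2}(x)\times[t-\lambda^2,t]$. The local maximum estimate for parabolic equations with bounded coefficients \cite{AS}, applied after rescaling, gives
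\[
\lambda^{-2}\le C\lambda^{-4}\int_{t-\lambda^2}^t\int_{B_{\lambda/2}(x)}f\le C\varepsilon_0\lambda^{-2}.
\]
This is false for small $\varepsilon_0$. Hence $d^2f\le4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
The lower bound on atoms follows from Proposition~\ref{prop:atoms}-(1), applied to translates of $U$. A point that is not an atom lies in a ball of small $\nu$-measure. By \eqref{Qbound}, the mass of $U$ in a smaller ball is at most $\varepsilon_0$ on $[t_j-\tau,t_j]$, with $\tau$ independent of $j$. Lemma~\ref{lem:eps} then completes the proof of (1).

For (2), choose $x_j$ and $t_j$ with $U(x_j,t_j)\to\infty$ and pass to a subsequence. By (1), the origin is an atom of mass at least $8\pi$.
\end{proof}

\section{Blow-up of periodic solutions}\label{sec:per}

Let $\T=\R^2/L\mathbb Z^2$ and $\mathcal H_M\coloneqq\{u_0\in H^2(\T)\mid u_0>0,\ \int_\T u_0=M\}$. This section is devoted to the following result.

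\begin{Proposition}\label{prop:torus}
Let $M>L^2+4\pi^2$ and $M\notin8\pi\mathbb N$. Then the data whose solutions blow up in finite time are dense in $\mathcal H_M$.
\end{Proposition}

The first condition says exactly that the constant $M/L^2$ is linearly unstable on $\T$. Lemmas~\ref{lem:unstable} and \ref{lem:conv} and Step~1 below are the counterparts for \eqref{KS} of the argument in \cite{CS}.

\subsection{Steady states}

A steady state is a positive function $u_*$ with $\log u_*-K*u_*$ constant. The linearization at $u_*$ acts on functions of mean zero by
\[
\mathcal L\xi=\nabla\cdot\bigl(u_*\nabla(\xi/u_*-K*\xi)\bigr).
\]

\begin{Lemma}\label{lem:unstable}
If $\int_\T u_*=M>L^2+4\pi^2$, then $\mathcal L$ has a positive eigenvalue.
\end{Lemma}

\begin{proof}
Let $\Phi=2^{-1/2}(e^{2\pi ix_1/L},e^{2\pi ix_2/L})\in S^3$ and $\lambda=4\pi^2/L^2$. Then $\Delta\Phi=-\lambda\Phi$ and $\partial_i\Phi\cdot\partial_j\Phi=\frac\lambda2\delta_{ij}$. For $a\in\R^4$ with $|a|<1$, let $\gamma_a$ be the standard M\"obius map of $S^3$, which multiplies the metric at $y$ by $(1-|a|^2)/(1+a\cdot y)^2$. By Hersch's lemma \cite{H,LY}, we can choose $a$ so that $f=\gamma_a\circ\Phi$ satisfies $\int u_*f=0$.

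The function $s=a\cdot\Phi$ obeys $|\nabla s|^2\le\frac\lambda2(|a|^2-s^2)$. Hence
\[
\Delta\log(1+s)\ge\frac\lambda2\Bigl(\frac{1-|a|^2}{(1+s)^2}-1\Bigr)=\frac12\bigl(|\nabla f|^2-\lambda\bigr),
\]
and so $\int|\nabla f|^2\le4\pi^2$. Since $|f|=1$, some component $f_i$ satisfies $\|f_i\|_{H^1}^2<\int u_*f_i^2$. The function $\xi=u_*f_i$ has mean zero, and
\[
\int\xi\,K*\xi\ge2\int\xi f_i-\|f_i\|_{H^1}^2>\int\frac{\xi^2}{u_*}.
\]
In the norm dual to $(\int u_*|\nabla\cdot|^2)^{1/2}$, the operator $\mathcal L$ is self-adjoint with compact resolvent, and its quadratic form is $\int\xi\,K*\xi-\int\xi^2/u_*$. The min--max principle gives the assertion.
\end{proof}

\begin{Lemma}\label{lem:conv}
Every bounded global solution with datum in $\mathcal H_M$ converges in $H^2(\T)$ to a steady state.
\end{Lemma}

\begin{proof}
On $\T$, let $\F=\int u\log u-\frac12\int u\psi$, so that again $\F'=-\D$. Set $\tilde u=Me^\psi/\int e^\psi$ and
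\[
\mathcal J(\psi)=\frac12\|\psi\|_{H^1}^2-M\log\int e^\psi .
\]
Then $\mathcal J'(\psi)=u-\tilde u$ and $\F=\mathcal J(\psi)+\int u\log(u/\tilde u)+M\log M$. Since $u$ is bounded, the Poincar\'e inequality for $u/\tilde u$ gives
\[
0\le\int u\log(u/\tilde u)\le C\|u-\tilde u\|_2^2\le C\D,\qquad\text{and}\qquad\|\partial_tu\|_{H^{-1}}\le C\D^{1/2}.
\]
The orbit for $t\ge1$ is precompact in $H^2$, and $\int^\infty\D\dd t<\infty$. Hence it accumulates at a steady state $u_*$. Put $\psi_*=K*u_*$.

The functional $\mathcal J$ is real analytic on the Hilbert space $H^1(\T)$, and $\mathcal J''(\psi_*)\colon H^1\to H^{-1}$ is Fredholm. Under these two conditions, the \L ojasiewicz--Simon inequality \cite{C} provides $\vartheta\in(0,1/2]$ such that
\[
|\mathcal J(\psi)-\mathcal J(\psi_*)|^{1-\vartheta}\le C\|\mathcal J'(\psi)\|_{H^{-1}}\quad\text{for $\psi$ near $\psi_*$.}
\]
While $u$ is near $u_*$ in $H^{-1}$, we thus have $(\F-\F(u_*))^{1-\vartheta}\le C\D^{1/2}$, and therefore
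\[
\|\partial_tu\|_{H^{-1}}\le-C\frac{\mathrm d}{\mathrm dt}\bigl(\F-\F(u_*)\bigr)^\vartheta .
\]
It follows that the orbit eventually stays near $u_*$, has finite length in $H^{-1}$, and converges.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:torus}}

\begin{proof}[\unskip\nopunct]
\Step1 We show that every open ball $\mathcal O\subset\mathcal H_M$ contains a datum with an unbounded solution. Suppose not, and let $\mathcal S_t$ be the solution map, which is of class $C^1$.

At a steady state $u_*$, the operator $D\mathcal S_1(u_*)=e^{\mathcal L}$ is compact and has an eigenvalue larger than $1$. Let $P$ be its spectral projection for the eigenvalues of modulus larger than $1$. In an adapted equivalent norm, there are $\beta>1$ and a closed ball $\mathcal N$ around $u_*$ with the following property. If $u,u'\in\mathcal N$ and $u-u'$ lies in the cone $\mathcal C=\{\xi\mid|\xi-P\xi|\le|P\xi|\}$, then
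\begin{equation}\label{cone}
\mathcal S_1u-\mathcal S_1u'\in\mathcal C,\qquad|P(\mathcal S_1u-\mathcal S_1u')|\ge\beta|P(u-u')| .
\end{equation}
The interiors of countably many such balls cover all steady states of mass $M$. By Lemma~\ref{lem:conv} and Baire's theorem, there are a ball $\mathcal N$, an integer $n$, and a nonempty open set $\mathcal O'\subset\mathcal O$ such that $\mathcal S_l\mathcal O'\subset\mathcal N$ for all integers $l\ge n$.

Fix $u_0\in\mathcal O'$. We claim that $D\mathcal S_n(u_0)$ has dense range. A functional annihilating the range is the value at $t=n$ of a solution of the adjoint equation
\[
-\partial_t\zeta=\Delta\zeta+\nabla\psi\cdot\nabla\zeta-K*\nabla\cdot(u\nabla\zeta)
\]
which is constant at $t=0$. Constants solve this equation, and $\|\partial_t\zeta+\Delta\zeta\|_2\le C\|\nabla\zeta\|_2$. Backward uniqueness \cite{BT} therefore shows that $\zeta$ is constant, which proves the claim.

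Choose $\xi$ with $D\mathcal S_n(u_0)\xi$ in the interior of $\mathcal C$. For small $s\ne0$, the difference $\mathcal S_n(u_0+s\xi)-\mathcal S_nu_0$ is a nonzero element of $\mathcal C$. By \eqref{cone}, it grows without bound under iteration, although both orbits stay in $\mathcal N$. This is a contradiction.

\Step2 We show that every global solution $u$ with datum in $\mathcal H_M$ is bounded. Suppose first that the condition in Lemma~\ref{lem:lower}-(2) fails for every $a$. Then there are $t_j\to\infty$ such that $u(t_j)\to0$ in measure and $u(t_j)\rightharpoonup\nu$. By Corollary~\ref{cor:conc}-(1), $\nu$ is purely atomic, with atoms of mass at least $8\pi$. By Proposition~\ref{prop:atoms}-(2), each has mass exactly $8\pi$. This contradicts $M\notin8\pi\mathbb N$.

Hence $\inf u>0$ by Lemma~\ref{lem:lower}. If $u$ were unbounded, Corollary~\ref{cor:conc}-(2) would give an approximate solution $u(x_j+\cdot,t_j+\cdot)$ on $[0,1]$ with a collapsing initial limit. Proposition~\ref{prop:atoms}-(2) forbids this.

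Thus the unbounded solutions found in Step~1 blow up in finite time.
\end{proof}

\section{Blow-up in the plane}\label{sec:plane}

We now prove Theorems~\ref{thm:main}-(1) and \ref{thm:dense} for $N=2$. The key point is that blow-up on a positive background is a local and open condition.

\begin{Proposition}\label{prop:robust}
Let $U$ be a solution in $\R^2$ that blows up at $T<\infty$. Assume that $\inf U_0>0$, and that $U_0$ is doubly periodic or $U_0-A\in C_c^\infty(\R^2)$.
\begin{enumerate}
\item We have $\sup_t\|U(t)\|_{\ul}<\infty$. There are $x_j$, $t_j\nearrow T$, and a collapsing measure $\nu$ with $U(x_j+\cdot,t_j)\rightharpoonup\nu$.
\item For every $\Lambda>0$ there are $t_0<T$, a ball $B$, and $\delta>0$ such that every datum $f\ge0$ with $\|f\|_{\ul}\le\Lambda$ and $|f-U(t_0)|\le\delta$ on $B$ leads to blow-up in finite time.
\end{enumerate}
\end{Proposition}

\begin{proof}
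Assertion (1) follows from conservation of mass or Lemma~\ref{lem:L1}, together with Lemma~\ref{lem:lower} and Corollary~\ref{cor:conc}.

If (2) fails, there are global solutions $u_j$ with $\|u_j(0)\|_{\ul}\le\Lambda$ and $|u_j(0)-U(t_j)|\le1/j$ on $B_j(x_j)$. Applying \eqref{Qbound} to the translates of a fixed cutoff function, we see that $\|u_j(t)\|_{\ul}\le C(\Lambda)$ on an interval $[0,\tau(\Lambda)]$. Then $u_j(x_j+\cdot,\cdot)$ is an approximate solution with initial limit $\nu$, contrary to Proposition~\ref{prop:atoms}-(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}-(1) for $N=2$]
Let $A\ge1$ and $0<\varepsilon'\ll\varepsilon$, and set $A'=A+\varepsilon'>1$. Choose $L$ with $(A'-1)L^2>4\pi^2$ and $A'L^2\notin8\pi\mathbb N$. Proposition~\ref{prop:torus} gives periodic blow-up data arbitrarily close to $A'$ in $H^2(\T)$. Replacing such a datum by the solution at time $1$, we obtain a smooth periodic $z>0$ with $\|z\|_{C^k}\le2\varepsilon'$ such that $A+z$ leads to blow-up.

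For $s\in[0,1]$, let $U^s$ be the solution with datum $A+sz$. Its existence time is lower semicontinuous in $s$, and so attains a minimum $T<\infty$ at some $s_*$. By conservation of mass, $\|U^s(t)\|_{\ul}\le\Lambda_0$ for all $s$ and $t<T$. Apply Proposition~\ref{prop:robust}-(2) to $U^{s_*}$ with $\Lambda=\Lambda_0+1$, to obtain $t_0$, $B$, and $\delta$. By continuous dependence, the $U^s$ are uniformly bounded on $[0,t_0]$.

Take $\theta\in C_c^\infty(\R^2)$ with $0\le\theta\le s_*$ and $\theta=s_*$ on $B_1$. Let $u_\ell$ be the solution with datum $A+\theta(x/\ell)z(x)$. As $\ell\to\infty$, every limit of translates of these data is a translate of some $A+sz$. By Lemma~\ref{lem:limit}, for large $\ell$ we have $\|u_\ell(t_0)\|_{\ul}\le\Lambda$ and $|u_\ell(t_0)-U^{s_*}(t_0)|\le\delta$ on $B$. Hence $u_\ell$ blows up in finite time. The function $v_0=\theta(\cdot/\ell)z$ has the required properties.
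\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense} for $N=2$]
By Proposition~\ref{prop:robust} and continuous dependence, every blow-up datum in $\mathcal X\cap C_c^\infty$ is an interior point of the set of blow-up data. It therefore suffices to approximate each $v_1\in\mathcal X\cap C_c^\infty$ whose solution $\bar u$ is global by such data.

Let $v_0$ be a small perturbation given by Theorem~\ref{thm:main}-(1), with solution $U$ and blow-up time $T$. Choose $\Lambda$ larger than $1+\pi A$, $1+\sup_{t<T}\|U(t)\|_{\ul}$, and $1+\sup_{t\le T}\|\bar u(t)\|_{\ul}$. For large $|y|$, Lemma~\ref{lem:limit} shows that the solution with datum $A+v_1+v_0(\cdot-y)$ satisfies, after translation by $y$, the conditions of Proposition~\ref{prop:robust}-(2) at time $t_0$. Hence it blows up in finite time.
\end{proof}

\section{Axisymmetric solutions}\label{sec:axi}

The purpose of this section is to prove Theorem~\ref{thm:lift} and to deduce the remaining cases of the main results. Set
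\[
n=N-2,\quad\rho=|x'|,\quad X=(\rho-R,x_N),\quad\Sigma_s=\{|X|\le sR\},\quad\mathrm d\sigma=(\rho/R)^n\dd X .
\]
We regard axisymmetric functions as functions of $X$. The measure $\sigma$ is Lebesgue measure on $\R^N$ divided by $|S^n|R^n$, and it is comparable to $\mathrm dX$ on $\Sigma_{4/5}$. In this section, the quantities in \eqref{energy} and Lemma~\ref{lem:L1} are computed with $\sigma$. Balls are planar unless stated otherwise.

Fix $\tau>0$, and assume that the solution $u$ in Theorem~\ref{thm:lift} exists on $[0,T_1]$, where $T_1=T+2\tau$. All constants below are independent of the large parameter $R$. Choose $a>0$ and $\Gamma\ge\max\{2A,1\}$ such that
\[
2a\le\min\{A,\inf u_0\},\qquad2a\le\bar u\le\Gamma-a\quad\text{on }\R^N\times[0,T_1].
\]
Let $t_*\le T_1$ be the largest time such that
\begin{equation}\label{boot}
|u-\bar u|\le a\quad\text{outside }\Sigma_{1/2}\quad\text{for }0\le t\le t_* .
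\end{equation}
Then $a\le u\le\Gamma$ outside $\Sigma_{1/2}$ on $[0,t_*]$. We also have $\int|v|\dd\sigma\le C$ by Lemma~\ref{lem:L1}, and $\F\le\F(0)\le C$ and $\F(0)\ge-C$. The main estimate is the following.

\begin{Proposition}\label{prop:static}
On $[0,t_*]$ we have
\[
E\le C(1+\D),\qquad-\F\le C(1+\D)^{1/3}.
\]
\end{Proposition}

\subsection{Comparison with the planar equation}

Let $\chi$ be a cutoff function at scale $R$, equal to $1$ on $\Sigma_{2/3}$ and supported in $\Sigma_{3/4}$. Regard $f\coloneqq\chi u$ as a function on $\R^2$, so that $\|f\|_{\ul}\le C$. Let $J\coloneqq-u\nabla\mu=-\nabla u+u\nabla\psi$.

\begin{Lemma}\label{lem:compare}
The following hold on $[0,t_*]$.
\begin{enumerate}
\item On $\Sigma_{4/5}$,
\[
|\nabla\psi(X)|\le C+C\int\frac{e^{-|X-Y|/2}}{|X-Y|}f(Y)\dd Y .
\]
\item We have $u\ge c$, and $|\psi-K_2*f|\le C$ on $\Sigma_{2/3}$.
\item If $\phi\in W^{2,\infty}$ is supported in a ball of radius $2$ centered in $\Sigma_{1/2}$, then
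\[
\Bigl|\int J\cdot\nabla\phi\dd X-Q(f;\phi)\Bigr|\le\frac{C(1+E)}R\bigl(\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_4\bigr).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $(1-\chi)u$ is bounded, and $|\nabla K_N(x)|\le C|x|^{-n-1}e^{-|x|/2}$. For points $x=(\rho e,x_N)$ and $y=(\rho'e',y_N)$ with $e,e'\in S^n$, we have
\[
|x-y|^2=|X-Y|^2+\rho\rho'|e-e'|^2 .
\]
Integrating over $e'$ gives (1).

By (1) and $\int|\psi-A|\dd\sigma\le C$, the function $\psi$ is bounded in $W^{1,3/2}$, and hence in $L^2$, on unit balls centered in $\Sigma_{3/4}$. The function $G=(\log(a/u))_+$ is supported in $\Sigma_{1/2}$, so \eqref{lowhyp} holds. The proof of Lemma~\ref{lem:lower}-(1), with $\mathrm d\sigma$ in place of $\mathrm dx$, now gives $u\ge c$.

In the variable $X$, we have
\begin{equation}\label{psieq}
(1-\Delta_X)\psi=u+\frac n\rho\partial_\rho\psi .
\end{equation}
Hence $\zeta\coloneqq\chi\psi-K_2*f$ satisfies $|(1-\Delta_X)\zeta|\le CR^{-1}(\psi+|\nabla\psi|)\mathbf 1_{\Sigma_{3/4}}$. The $W^{1,3/2}$ bound gives $\|\zeta\|_\infty\le C/R$, which completes (2).

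Let $B$ be the ball in (3). Elliptic regularity gives $\|\zeta\|_{H^2(B)}\le C(1+E^{1/2})/R$, and \eqref{psieq} gives $\|u\|_{H^{-1}(B)}\le C(1+E^{1/2})$. The difference in (3) equals $\int u\nabla\phi\cdot\nabla\zeta\dd X$. Since
\[
\|\nabla\phi\cdot\nabla\zeta\|_{H^1}\le C\bigl(\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_4\bigr)\|\zeta\|_{H^2(B)},
\]
assertion (3) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:static}}

\begin{proof}[\unskip\nopunct]
Since $-\F\le E/2$, we may assume that $E$ is large. Set
\[
\mathfrak m(r)\coloneqq\sup_{p\in\Sigma_{1/2}}\int_{B_r(p)}f\dd X\le C .
\]

\Step1 We prove that, for $r\le1/2$,
\begin{equation}\label{HLS}
E\le\frac{\mathfrak m(r)}{4\pi}H+C\Bigl(rE+\log\frac Er\Bigr).
\end{equation}
Let $g=u\mathbf 1_{\{u>\Gamma\}}$. It is supported in $\Sigma_{1/2}$, and $\int g\dd\sigma\le C$. Since $v-g$ is bounded,
\[
E\le\int g\psi\dd\sigma+C,\qquad\int g\log g\dd\sigma\le H+C .
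\]
By Lemma~\ref{lem:compare}-(2), for $X\in\Sigma_{1/2}$,
\[
\psi(X)\le\frac1{2\pi}\int_{B_r(X)}g(Y)\log\frac1{|X-Y|}\dd Y+C\log\frac1r .
\]
Set $\alpha=2-1/E$, and use $gb\le g\log g+e^b$ with $b=\alpha\log(1/|X-Y|)-\log E$. Since $\int_{B_r(X)}e^b\dd Y\le2\pi$, we get
\[
\alpha\int_{B_r(X)}g(Y)\log\frac1{|X-Y|}\dd Y\le\int_{B_r(X)}g\log g\dd Y+C\log E .
\]
Multiply by $g(X)$ and integrate with respect to $\sigma$. The density of $\sigma$ varies by a factor $1+Cr$ on $B_r(X)$, so
\[
E\le\frac{(1+Cr)\mathfrak m(r)}{2\pi\alpha}(H+C)+C\log\frac Er .
\]
Since $H=\F+E/2\le E/2+C$, this gives \eqref{HLS}.

\Step2 We prove the first inequality. Take $r=e^{-c_1E}$ with a small constant $c_1>0$. If $\mathfrak m(r)\le7\pi$, then \eqref{HLS} gives $E\le\frac78E+C(c_1E+\log E)$, which is false. Hence some ball $B_r(p)$ has mass larger than $7\pi$.

By Lemma~\ref{lem:compare}-(2), $\psi\ge\frac72\log(1/r)-C$ on this ball. By Jensen's inequality, the mean of $\log u$ over it is at most $2\log(1/r)+C$. Thus the mean $\mu_r$ of $\mu=\log u-\psi$ over $B_r(p)$ satisfies
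\[
\mu_r\le-\tfrac32\log(1/r)+C .
\]
On the other hand, $\mu_1\ge-C$, because $u\ge c$. In two dimensions, the Poincar\'e inequality on dyadic annuli gives $|\mu_r-\mu_1|^2\le C\log(1/r)\int_{B_1(p)}|\nabla\mu|^2$. Using $u\ge c$ once more, we conclude that
\[
\D\ge c\int_{B_1(p)}|\nabla\mu|^2\dd X\ge c\log(1/r)=c\,c_1E .
\]

\Step3 We prove the second inequality. Set $S=E^{1/3}$. If $\D\ge e^S$, then $-\F\le S^3\le C\D^{1/3}$. So let $\D\le e^S$. We claim that
\begin{equation}\label{mass}
\mathfrak m(e^{-6S})\le8\pi+CS^{-2}.
\end{equation}
Fix $p\in\Sigma_{1/2}$, and let $m(r)$, $I(r)$, $\omega(r)$ be as in Lemma~\ref{lem:moment}. We may assume that $m(e^{-6S})>8\pi$. By Lemma~\ref{lem:compare}-(3) and the Cauchy--Schwarz inequality, for $r\le e^{-S}$,
\[
r^2|Q(f;\phi_{r,p})|\le C\bigl(r\D^{1/2}+r^{1/2}(1+E)\bigr)\le CS^{-2}.
\]
Hence \eqref{Q1} gives
\begin{equation}\label{poh}
0<m(r)-8\pi\le C\bigl(I(r)+\omega(r)+S^{-2}\bigr)\quad\text{for}\quad e^{-6S}\le r\le e^{-S}.
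\end{equation}
By Fubini's theorem, a unit of mass at distance $d$ from $p$ contributes at most $Ce^{-d/2}$ to $\int_0^1(I+\omega)\,\mathrm dr/r$. So $I+\omega\le C/S$ for some $r\in[e^{-2S},e^{-S}]$. By \eqref{poh}, the annulus $e^{-6S}\le|X-p|\le e^{-2S}$ then has mass at most $C/S$.

Now integrate $I+\omega$ with respect to $\mathrm dr/r$ over $[e^{-5S},e^{-3S}]$. This annulus contributes at most $C/S$, and its complement contributes at most $Ce^{-S}$. So $I+\omega\le CS^{-2}$ for some $r$ in this interval, and \eqref{poh} yields \eqref{mass}.

Finally, \eqref{HLS} with $r=e^{-6S}$ gives $E\le2H+CS$. Therefore $-\F\le CE^{1/3}$, and Step~2 completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lift}}

\begin{proof}[\unskip\nopunct]
Let $U$ be the planar solution with datum $A+w$. As $R\to\infty$, every limit of translates of $u_0$ is the constant $A$, a translate of $\bar u_0$, or the planar datum $A+w$ extended constantly in $N-2$ directions. By Lemma~\ref{lem:limit}, $\liminf T_R\ge T$, and
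\begin{equation}\label{conv}
u(X,t)\to U(X,t)\quad\text{locally uniformly in }\R^2\times[0,T).
\end{equation}
Suppose that, for some $\tau>0$, $u$ exists on $[0,T_1]$ along a sequence $R\to\infty$. It suffices to derive a contradiction.

\Step1 We show that $t_*=T_1$ for large $R$. Set $y=-\F$, so that $y'=\D$ and $y(0)\ge-C$. By Proposition~\ref{prop:static}, there is $y_0>0$ such that
\begin{equation}\label{ODE}
y'=\D\ge cy^3\quad\text{whenever}\quad y\ge y_0,\quad t\le t_* .
\end{equation}
Splitting the time interval at the level $y=y_0$, we find
\[
\int_0^{t_*}\D^{1/2}\dd t\le\bigl(T_1(y_0+C)\bigr)^{1/2}+C\int_{y_0}^\infty y^{-3/2}\dd y\le C .
\]
Apply Lemma~\ref{lem:L1} with $\theta=0$ on $\Sigma_{1/8}$, $\theta=1$ outside $\Sigma_{1/4}$, and $\beta=C/R$. Since $\int\theta|v(0)|\dd\sigma\le CR^{-n}$, this gives
\[
\int_{|X|\ge R/4}|v(t)|\dd\sigma\le\frac CR\quad\text{for}\quad t\le t_* .
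\]
On $\Sigma_{2/3}$, the function $(\rho/R)^nf$ solves the equation in Lemma~\ref{lem:eps} with $b=\nabla\psi+(n/\rho,0)$. Lemma~\ref{lem:compare}-(1) provides the bound on $b$. Its mass in balls of a small fixed radius $r$, centered in $R/3\le|X|\le R/2$, is at most $\varepsilon_0$. We use Lemma~\ref{lem:eps} for $t\ge r^2$ and the local theory for $t\le r^2$. Together with \eqref{boot}, they give
\[
u\le C\quad\text{for}\quad|X|\ge R/3,\quad t\le t_* .
\]

If $t_*<T_1$ along a subsequence, there are points $x_R\in\R^N$ outside $\Sigma_{1/2}$ with $|u-\bar u|(x_R,t_*)\ge a/2$. On the $N$-dimensional ball $B_{R/6}(x_R)$, we have $u\le C$ and $u_0=\bar u_0$. Since $\|v\|_{L^1(\R^N)}\le CR^n$, the mass outside this ball contributes at most $CR^ne^{-cR}$ to $\nabla\psi$ on $B_{R/12}(x_R)$. Hence the translates of $u$ and $\bar u$ by $x_R$ converge locally uniformly, along a subsequence, to bounded solutions with the same datum. These coincide by uniqueness, which contradicts the choice of $x_R$.

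\Step2 By Step~1, \eqref{ODE} holds up to time $T+2\tau$. Since $y$ stays finite on $[T+\tau,T+2\tau]$, we must have $y(T+\tau)\le C$. Proposition~\ref{prop:static} now gives
\begin{equation}\label{budget}
\int_0^{T+\tau}(\D+E)\dd t\le C .
\end{equation}
In the variable $X$, the equation reads $\partial_tu=-\nabla_X\cdot J-\frac n\rho J_\rho$, where $J_\rho$ is the first component of $J$. For $\phi$ as in Lemma~\ref{lem:compare}-(3), we therefore have
\begin{equation}\label{approx}
\Bigl|\frac{\mathrm d}{\mathrm dt}\int\phi f\dd X-Q(f;\phi)\Bigr|\le\frac CR\bigl(1+E+\D^{1/2}\bigr)\|\phi\|_{W^{2,\infty}} .
\end{equation}

Let $x_j\in\R^2$, $t_j$, and $\nu$ be given by Proposition~\ref{prop:robust}-(1) for $U$. By \eqref{conv}, we can choose $R_j\to\infty$ in our sequence so that $B_j(x_j)\subset\Sigma_{1/2}$ and $|f(t_j)-U(t_j)|\le1/j$ on $B_j(x_j)$. By \eqref{budget} and \eqref{approx}, the functions $f(x_j+\cdot,t_j+\cdot)$ with $R=R_j$ form an approximate solution on $[0,\tau]$. Its initial limit is the collapsing measure $\nu$, which contradicts Proposition~\ref{prop:atoms}-(2).
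\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}-(1) and \ref{thm:dense} for $N\ge3$]
Section~\ref{sec:plane} provides nonnegative $w\in C_c^\infty(\R^2)$, arbitrarily small in $C^k$, such that $A+w$ leads to blow-up. For large $R$, the $C^k(\R^N)$ norm of $w(|x'|-R,x_N)$ is at most $C(N,k)\|w\|_{C^k}$. Theorem~\ref{thm:lift} with $\bar u\equiv A$ thus gives Theorem~\ref{thm:main}-(1).

For Theorem~\ref{thm:dense}, let $v_1$ belong to the dense set $\mathcal X\cap C_c^\infty$. Either $A+v_1$ leads to blow-up, or Theorem~\ref{thm:lift} applies with $\bar u_0=A+v_1$ and gives blow-up data arbitrarily close to it.
\end{proof}

\appendix

\section{Stability of the subcritical states}\label{sec:app}

This appendix proves Theorem~\ref{thm:main}-(2) by a fixed point argument in scale-invariant norms, as in \cite{KL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}-(2)]
Let $A<1$, and let $F(t)$ be the Fourier multiplier with symbol $e^{-th_A}$. Then
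\[
\|\nabla^kF(t)g\|_\infty\le C_kt^{-k/2}\|g\|_\infty\quad\text{for}\quad k\ge0,\quad t>0 .
\]
For $t\le1$, this follows from $F(t)=e^{t\Delta}e^{At(1-K*)}$. For $t\ge1$, it holds because $h_A(\xi)\ge(1-A)|\xi|^2$ and the functions $e^{-th_A(\xi/\sqrt t)}$ are bounded in the Schwartz class.

Let $[g]$ denote the H\"older seminorm of exponent $1/2$. Mollifying $g$ at scale $\sqrt t$ gives $\|\nabla^kF(t)g\|_\infty\le C_kt^{1/4-k/2}[g]$ for $k\ge1$. Set
\[
\|v\|_*\coloneqq\sup_{t>0}\bigl(\|v(t)\|_\infty+t^{1/2}\|\nabla v(t)\|_\infty+t^{3/4}[\nabla v(t)]\bigr).
\]
The function $v=u-A$ must solve $v=F(t)v_0-\mathcal B(v,v)$, where
\[
\mathcal B(v,\tilde v)(t)\coloneqq\int_0^t\nabla\cdot F(t-s)g(s)\dd s,\qquad g=v\,K*\nabla\tilde v .
\]
We have $\|F(\cdot)v_0\|_*\le C\|v_0\|_\infty$. If $\|v\|_*,\|\tilde v\|_*\le1$, then $\|g(s)\|_\infty\le s^{-1/2}$ and $[g(s)]\le Cs^{-3/4}$. Consequently,
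\begin{gather*}
\|\mathcal B(t)\|_\infty\le C\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s\le C,\\
\|\nabla\mathcal B(t)\|_\infty\le C\int_0^t(t-s)^{-3/4}s^{-3/4}\dd s\le Ct^{-1/2},
\end{gather*}
and, with $d=|x-y|$,
\[
|\nabla\mathcal B(x,t)-\nabla\mathcal B(y,t)|\le C\int_0^t\min\bigl\{(t-s)^{-3/4},\,d\,(t-s)^{-5/4}\bigr\}s^{-3/4}\dd s\le Cd^{1/2}t^{-3/4}.
\]
Thus $\|\mathcal B(v,\tilde v)\|_*\le C\|v\|_*\|\tilde v\|_*$. For small $\|v_0\|_\infty$, the contraction principle gives a global solution with $\|v\|_*\le C\|v_0\|_\infty$. By uniqueness of bounded solutions, $A+v$ is the solution to \eqref{KS}.
\end{proof}

\end{document}
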